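\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\NVol}{NVol}
\DeclareMathOperator{\Span}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\imag}{\mathbf{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem Statement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Counting equilibria of the Kuramoto model\\ using a single univariate polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equilibria of a Kuramoto network of $N$ oscillators are roots of a system
of Laurent polynomials. Chen, Davis, and Mehta showed that the generic number of
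complex roots, a birationally invariant intersection index, is $2^{N-1}$ for a
tree and $N\binom{N-1}{\lfloor (N-1)/2\rfloor}$ for a cycle. We give a short
proof. For a cycle, the roots are counted by the zeros of one polynomial in one
variable, whose degree is read off at infinity. The proof needs no polytopes, no
root counting theorem beyond the fundamental theorem of algebra, and no
distinction between even and odd $N$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The roots of a sparse polynomial system are usually counted in two steps. One
computes the volume or mixed volume of its Newton polytopes, which gives the BKK
bound~\cite{Bernshtein,Kushnirenko}, and then one checks that relations among the
coefficients do not push the count below this bound. This paper concerns a
family of systems for which both steps can be skipped.

The family comes from the Kuramoto model~\cite{Kuramoto}. Place $N=n+1$
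oscillators at the vertices $0,\dots,n$ of a graph $G$, and write
$\mathcal N_G(i)$ for the set of neighbors of $i$. The phases evolve by
\begin{equation}\label{equ:ode}
  \frac{d\theta_i}{dt}=\omega_i-\sum_{j\in\mathcal N_G(i)}K_{ij}\sin(\theta_i-\theta_j),
\end{equation}
with natural frequencies $\omega_i$ and couplings $K_{ij}$, which need not be
symmetric. Take vertex $0$ as a reference, so that $\theta_0=0$ and its equation
is dropped. In the variables $x_i=e^{\imag\theta_i}$, with $x_0=1$, the remaining
equilibrium conditions read
\begin{equation}\label{equ:laurent}
  \omega_i-\sum_{j\in\mathcal N_G(i)}\frac{K_{ij}}{2\imag}
  \left(\frac{x_i}{x_j}-\frac{x_j}{x_i}\right)=0
  \quad\text{for } i=1,\dots,n.
\end{equation}
As the parameters range over $\C$, the $i$-th left-hand side ranges over the
vector space
\[
  L_{G,i}=\Span\Bigl(\{1\}\cup\{x_i/x_j-x_j/x_i \mid j\in\mathcal N_G(i)\}\Bigr).
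\]

\begin{problem}[Intersection index]\label{prb:index}
How many common roots in $(\C^*)^n$ does a generic tuple
$(f_1,\dots,f_n)\in L_{G,1}\times\dots\times L_{G,n}$ have?
\end{problem}

These spaces have no poles or base points on the torus, so the answer is by
definition the \emph{birationally invariant intersection index}
$[L_{G,1},\dots,L_{G,n}]$ of Kaveh and Khovanskii~\cite{KK}. The main result of
Chen, Davis, and Mehta~\cite{CDM} is that
\begin{equation}\label{equ:main}
  [L_{G,1},\dots,L_{G,n}]=
  \begin{cases}
    2^{N-1} & \text{if $G$ is a tree},\\[2pt]
    N\binom{N-1}{\lfloor (N-1)/2\rfloor} & \text{if $G$ is a cycle}.
  \end{cases}
\end{equation}

Our contribution is a direct proof of~\eqref{equ:main}. The tree case is easy and
is included for completeness. On a cycle, once one unknown $t$ is fixed, the ratio
$x_{k+1}/x_k$ along each edge solves a quadratic equation. The only other
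condition is that the $N$ ratios multiply to $1$. Multiplying this condition over
all $2^N$ choices of roots gives a polynomial $R(t)$. We find its degree from the
growth of each factor, and we check that each solution accounts for exactly one
of its zeros. This gives the exact count at once, without separate upper and
lower bounds.

Earlier proofs and the sources of our ideas are discussed in
\S\ref{sec:background}. Two elementary facts are recorded in \S\ref{sec:prelim}.
Trees are treated in \S\ref{sec:tree} and cycles in \S\ref{sec:cycle}.

\section{Kuramoto equations and known root counts}\label{sec:background}

Baillieul and Byrnes~\cite{BB} gave the bound $\binom{2N-2}{N-1}$, which holds
for every graph. To obtain the smaller count for cycles, the authors
of~\cite{CDM} compute the normalized volume of the \emph{adjacency polytope}. They
use a known facet count for odd $N$, and a classification of facets together with
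affine free sums for even $N$. They then identify the volume with the BKK bound
by~\cite{Unmixing}, and the BKK bound with the index by Bernshtein's second
theorem~\cite{Bernshtein}. The polytope was studied further
in~\cite{ChenDavis,DDM}.

Later work offers two other routes. Chen, Korchevskaia, and
Lindberg~\cite{CKL} proved that the generic root count equals the normalized
volume for every connected graph, using Kushnirenko's theorem, a regular
unimodular triangulation, and a polyhedral homotopy. Their theorem is more
general than~\eqref{equ:main}, and we do not reprove it. Lindberg, Zachariah,
Boston, and Lesieutre~\cite{LZBL} exhibited cycle networks with
$N\binom{N-1}{\lfloor (N-1)/2\rfloor}$ real equilibria, using a separate
construction when $4$ divides $N$; see also~\cite{BO}. This gives a short proof
of the lower bound, and the binomial sum in Lemma~\ref{lem:degree} already
appears there. On both routes the upper bound still comes from Kushnirenko's
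theorem and a volume computation.

The devices used below also have a history. Describing the equilibria of a ring
by one loop flow and a choice of branch on each edge is standard in the study of
real equilibria~\cite{DCJ,MTW}. Univariate radical equations indexed by sign
patterns were used for rank-one coupling in~\cite{CHHM}. The closest precedent for
$R$ is the product over sign choices with which M\"obius~\cite{Mobius} found the
equation for the circumradius of an inscribed polygon, and its degree. Maley,
Robbins, and Roskies~\cite[\S5]{MRR} revived his argument, and they also examine
the limiting behavior of products of branches. Their setting is essentially the
case $\mathbf b=\mathbf 0$ of~\eqref{equ:line} below. Finally, Mascarin and
Telen~\cite{MT} view Kuramoto equilibria as linear sections of \emph{Lissajous
varieties}, for which they give determinantal equations and a degree formula in
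terms of a polytope volume. In their language, $R$ is an equation of the Lissajous
hypersurface of the cycle, restricted to a line. What we add is the observation
that M\"obius's product, taken in the loop flow and combined with a multiplicity
check, proves the cycle formula outright.

\section{Preliminaries and notation}\label{sec:prelim}

A property is \emph{generic} if it holds on a nonempty Zariski open set of
parameters. Our parameter spaces are irreducible, so finitely many generic
properties may be assumed together. We write $f\sim g$ when $f/g\to1$, and for
$y\in\C^*$ we put
\[
  s(y)=y-y^{-1},\qquad c(y)=y+y^{-1}.
\]
For $w\in\C$, the equation $s(y)=w$ is the quadratic $y^2-wy-1=0$. Its two roots
have sum $w$ and product $-1$; in particular, they are nonzero.

\begin{lemma}\label{lem:quadratic}
The roots of $s(y)=w$ have the following properties.
\begin{enumerate}
\item[(i)] If $y$ is one root, the two roots coincide exactly when $c(y)=0$, that
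is, when $w^2=-4$.
\item[(ii)] Where they are distinct, they are locally holomorphic in $w$ and
satisfy $y'/y=1/c(y)$.
\item[(iii)] As $|w|\to\infty$, the root of larger modulus is $\sim w$ and the
other is $\sim -1/w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots $y$ and $-1/y$ differ by $c(y)$, and $c(y)^2=w^2+4$. This gives (i).
For (ii), use the quadratic formula and differentiate $s(y)=w$. For (iii), the
larger root has $|y|\ge|w|/2$, so $y-w=1/y\to0$.
\end{proof}

\begin{lemma}\label{lem:dimension}
Let $g$ be a nonzero Laurent polynomial in $d$ variables, and let
$\Phi:(\C^*)^d\to\C^d$ be given by Laurent polynomials. Then a generic point of
$\C^d$ lies outside $\Phi(\{g=0\})$.
\end{lemma}

\begin{proof}
Each irreducible component of $\{g=0\}$ has dimension less than $d$, so the $d$
coordinates of $\Phi$ satisfy a nonzero polynomial relation on it. The product of
these finitely many relations vanishes on $\Phi(\{g=0\})$.
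\end{proof}

\begin{remark}
The index is also the largest number of isolated roots in $(\C^*)^n$
that~\eqref{equ:laurent} can have for any parameters. Indeed, an isolated root of
$n$ holomorphic equations in $n$ unknowns persists under small
perturbations~\cite[Ch.~5, \S2]{GH}, and generic systems are dense. This general
fact is not used in proving~\eqref{equ:main}.
\end{remark}

\section{Tree graphs}\label{sec:tree}

Let $T_N$ be a tree on $\{0,\dots,n\}$, rooted at $0$, and let $\pi(i)$ be the
parent of $i$. As in~\cite{CDM}, we use the edge variables $y_i=x_i/x_{\pi(i)}$ for
$i=1,\dots,n$. The map $\mathbf x\mapsto\mathbf y$ is a bijection of $(\C^*)^n$,
since $x_i$ is recovered as the product of the edge variables on the path from
$0$ to $i$.

\begin{theorem}[Chen, Davis, and Mehta]\label{thm:tree}
For every tree $T_N$ on $N=n+1$ vertices,
\[
  [L_{T_N,1},\dots,L_{T_N,n}]=2^{N-1}.
\]
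\end{theorem}

\begin{proof}
The space $L_{T_N,i}$ is spanned by $1$, $s(y_i)$, and the $s(y_j)$ with
$\pi(j)=i$. Hence the system has the form
$M\,(s(y_1),\dots,s(y_n))^\top=\mathbf u$, where the entries of the square matrix
$M$ and of the vector $\mathbf u$ are its coefficients. Require that $M$ be
invertible and that $\mathbf w=M^{-1}\mathbf u$ satisfy $w_i^2\ne-4$ for all $i$.
These conditions are Zariski open and hold when $f_i=s(y_i)$, so they are
generic. Under them, the system consists of the $n$ independent equations
$s(y_i)=w_i$, each with two distinct roots.
\end{proof}

\section{Cycle graphs}\label{sec:cycle}

Let $C_N$ be the cycle through $0,1,\dots,n$ in this order, where $N\ge3$. Put
$x_N=x_0=1$ and $y_k=x_{k+1}/x_k$ for $k=0,\dots,n$. This identifies $(\C^*)^n$
with
\[
  Y=\{\mathbf y\in(\C^*)^N\mid y_0y_1\cdots y_n=1\},
\]
and $L_{C_N,i}$ has the basis $1,\ s(y_{i-1}),\ s(y_i)$. After scaling, a generic
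system is therefore
\[
  s(y_i)=\alpha_i\,s(y_{i-1})+\beta_i\quad\text{for } i=1,\dots,n,
\]
with $\alpha_i\ne0$. Setting $t=s(y_0)$ and substituting each equation into the
next, we obtain the equivalent system
\begin{equation}\label{equ:line}
  s(y_k)=a_kt+b_k\quad\text{for } k=0,\dots,n,
  \qquad\quad y_0y_1\cdots y_n=1
\end{equation}
in the unknowns $(t,\mathbf y)$. Here $a_0=1$, $b_0=0$, $a_i=\alpha_ia_{i-1}$, and
$b_i=\alpha_ib_{i-1}+\beta_i$. This change of parameters is an automorphism of
$(\C^*)^n\times\C^n$, with inverse $\alpha_i=a_i/a_{i-1}$,
$\beta_i=b_i-\alpha_ib_{i-1}$. So the index is the number of solutions
of~\eqref{equ:line} for generic
$(\mathbf a,\mathbf b)=(a_1,\dots,a_n,b_1,\dots,b_n)$.

For $t\in\C$, let $y_{k,1}(t)$ and $y_{k,-1}(t)$ be the two roots of
$s(y)=a_kt+b_k$, listed with multiplicity and in either order. For sign vectors
$\sigma=(\sigma_0,\dots,\sigma_n)\in\{\pm1\}^N$, define
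\begin{equation}\label{equ:R}
  p_\sigma(t)=\prod_{k=0}^n y_{k,\sigma_k}(t)
  \qquad\text{and}\qquad
  R(t)=\prod_{\sigma\in\{\pm1\}^N}\bigl(1-p_\sigma(t)\bigr).
\end{equation}
Exchanging the two roots for any one $k$ only permutes the factors of $R$. Thus
$R$ does not depend on the labeling. By the theorem on symmetric polynomials,
applied to one pair of roots at a time, it is a polynomial in the sums $a_kt+b_k$
and the products $-1$. Hence \emph{$R$ is a polynomial in $t$}. We first find its
degree and then relate its zeros to the solutions of~\eqref{equ:line}. Write
$h(\sigma)=\sigma_0+\dots+\sigma_n$.

\begin{lemma}\label{lem:degree}
For generic $\mathbf a$ and every $\mathbf b$, the polynomial $R$ is nonzero and
\begin{equation}\label{equ:degree}
  \deg R=\sum_{\sigma:\ h(\sigma)>0}h(\sigma)=N\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|t|\to\infty$, and take $y_{k,1}$ to be the root of larger modulus. By
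Lemma~\ref{lem:quadratic}(iii), $y_{k,\sigma_k}\sim\sigma_k(a_kt)^{\sigma_k}$, so
\[
  p_\sigma(t)\sim\gamma_\sigma t^{h(\sigma)},
  \qquad\text{where }\gamma_\sigma=\prod_{k=0}^n\sigma_ka_k^{\sigma_k}\ne0.
\]
Each $\gamma_\sigma$ is a nonconstant function of $\mathbf a$, so generically none
equals $1$. The factor $1-p_\sigma(t)$ is then asymptotic to
$-\gamma_\sigma t^{h(\sigma)}$, to $1-\gamma_\sigma$, or to $1$, according as
$h(\sigma)$ is positive, zero, or negative. Multiplying these shows that $R\ne0$
and gives the first equality.

There are $\binom Nj$ sign vectors with $j$ negative entries, and each has
$h(\sigma)=N-2j$. Since $(N-j)\binom Nj=N\binom nj$ and
$j\binom Nj=N\binom n{j-1}$, with $\binom n{-1}=0$, the sum telescopes:
\[
  \sum_{j=0}^{\lfloor n/2\rfloor}(N-2j)\binom Nj
  =N\sum_{j=0}^{\lfloor n/2\rfloor}\left[\binom nj-\binom n{j-1}\right]
  =N\binom n{\lfloor n/2\rfloor}.\qedhere
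\]
\end{proof}

\begin{lemma}\label{lem:order}
For generic $(\mathbf a,\mathbf b)$ and every $\tau\in\C$, the order of vanishing
of $R$ at $\tau$ equals the number of solutions of~\eqref{equ:line} with $t=\tau$.
\end{lemma}

\begin{proof}
We first show that, for generic $(\mathbf a,\mathbf b)$, every solution satisfies
\begin{equation}\label{equ:nondegenerate}
  c(y_k)\ne0\ \text{ for all } k
  \qquad\text{and}\qquad
  \sum_{k=0}^n\frac{a_k}{c(y_k)}\ne0.
\end{equation}
On the torus $(\C^*)^n\times Y\cong(\C^*)^{2n}$ of pairs $(\mathbf a,\mathbf y)$,
condition~\eqref{equ:nondegenerate} fails exactly at the zeros of the Laurent
polynomial
\[
  g=\Bigl(\prod_{k} c(y_k)\Bigr)\Bigl(\sum_{k} a_k\prod_{j\ne k}c(y_j)\Bigr).
\]
We have $g\ne0$, as $g$ is positive when all $a_k$ and $y_k$ equal $1$. If
$(t,\mathbf y)$ solves~\eqref{equ:line}, then $b_k=s(y_k)-a_ks(y_0)$. These
formulas define a map $\Phi:(\mathbf a,\mathbf y)\mapsto(\mathbf a,\mathbf b)$ to
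$\C^{2n}$, and any parameters for which some solution
violates~\eqref{equ:nondegenerate} lie in $\Phi(\{g=0\})$. Generic parameters
avoid this set by Lemma~\ref{lem:dimension}.

Now fix such parameters. If no solution has $t=\tau$, then no factor
in~\eqref{equ:R} vanishes at $\tau$, and both numbers are $0$. Otherwise,
\eqref{equ:nondegenerate} and Lemma~\ref{lem:quadratic}(i) show that each of the
$N$ quadratics has distinct roots at $\tau$. We may then label the roots
holomorphically near $\tau$, and the solutions with $t=\tau$ correspond
bijectively to the $\sigma$ with $p_\sigma(\tau)=1$. For such a $\sigma$ and its
solution $\mathbf y$, Lemma~\ref{lem:quadratic}(ii) gives
\[
  p_\sigma'(\tau)=\frac{p_\sigma'(\tau)}{p_\sigma(\tau)}
  =\sum_{k=0}^n\frac{a_k}{c(y_k)}\ne0.
\]
So each solution contributes one factor of $R$ with a simple zero at $\tau$, and
the other factors do not vanish there.
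\end{proof}

\begin{theorem}[Chen, Davis, and Mehta]\label{thm:cycle}
For the cycle $C_N$ on $N=n+1\ge3$ vertices,
\[
  [L_{C_N,1},\dots,L_{C_N,n}]=N\binom{N-1}{\lfloor (N-1)/2\rfloor}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:order} and the fundamental theorem of algebra, a generic
system~\eqref{equ:line} has exactly $\deg R$ solutions. Lemma~\ref{lem:degree}
gives this degree.
\end{proof}

This completes the proof of~\eqref{equ:main}. For example, when $N=3$ and
$w_k=a_kt+b_k$,
\[
  R=w_0^4+w_1^4+w_2^4-2\,(w_0^2w_1^2+w_0^2w_2^2+w_1^2w_2^2)-w_0^2w_1^2w_2^2,
\]
which has degree $6=3\binom21$ in $t$. Up to scaling, this is the sextic
in~\cite[Example~3.10]{Mascarin}.

\begin{remark}
For the system~\eqref{equ:laurent} we have $\alpha_i=K_{i,i-1}/K_{i,i+1}$, with
indices modulo $N$. Symmetric couplings therefore already produce every
$(\mathbf a,\mathbf b)$. So the proof gives the same generic count under the
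constraint $K_{ij}=K_{ji}$, in agreement with~\cite{CKL}.
\end{remark}

The other results of~\cite{CDM} are the values of the normalized volume
$\NVol=n!\operatorname{vol}$ of the adjacency polytope
\[
  \nabla_G=\conv\{\pm(\mathbf e_i-\mathbf e_j)\mid \{i,j\}\text{ is an edge of }G\}
  \subset\R^n,\qquad \mathbf e_0=\mathbf 0.
\]
We did not need them, but they also follow quickly, because the terms of the sum
in~\eqref{equ:degree} are the volumes of simplices that tile $\nabla_{C_N}$. The
argument is the classical computation of a hyperplane projection of the
cross-polytope; see, e.g., \cite{BN}.

\begin{proposition}
$\NVol(\nabla_{T_N})=2^{N-1}$ and
$\NVol(\nabla_{C_N})=N\binom{N-1}{\lfloor (N-1)/2\rfloor}$.
\end{proposition}

\begin{proof}
For a tree, the vectors $\mathbf e_i-\mathbf e_{\pi(i)}$ form a basis of $\Z^n$.
In this basis $\nabla_{T_N}$ is the standard cross-polytope, whose normalized
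volume is $2^n$.

For the cycle, put $\mathbf e_N=\mathbf 0$ and
$\mathbf v_k=\mathbf e_{k+1}-\mathbf e_k$ for $k=0,\dots,n$. These vectors sum to
zero, and $\mathbf v_1,\dots,\mathbf v_n$ is a basis of $\Z^n$. The linear map
$\R^N\to\R^n$ with columns $\mathbf v_k$ carries the cross-polytope
$\{\mathbf z\mid\sum|z_k|\le1\}$ onto $\nabla_{C_N}$, and its kernel is spanned by
$\mathbf 1=(1,\dots,1)$. The facets of the cross-polytope have outer normals
$\sigma\in\{\pm1\}^N$. A line that meets it in the direction $\mathbf 1$ leaves
through a facet with $\langle\sigma,\mathbf 1\rangle=h(\sigma)>0$, and for almost
every such line this facet is unique. Hence the images
$\conv\{\sigma_0\mathbf v_0,\dots,\sigma_n\mathbf v_n\}$ of these facets tile
$\nabla_{C_N}$. Each has normalized volume
\[
  \left|\det\begin{bmatrix}1&\cdots&1\\
  \sigma_0\mathbf v_0&\cdots&\sigma_n\mathbf v_n\end{bmatrix}\right|
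  =\left|\det\begin{bmatrix}\sigma_0&\cdots&\sigma_n\\
  \mathbf v_0&\cdots&\mathbf v_n\end{bmatrix}\right|
  =h(\sigma),
\]
as one sees by adding all other columns of the second matrix to its first column.
The second equality in~\eqref{equ:degree} finishes the proof.
\end{proof}

\end{document}
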